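\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Exact Cardy formula and sharp entropy bounds for charged black holes with anisotropic scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cardy-like formulas known for charged Lifshitz and hyperscaling
violating black holes were inferred from explicit solutions. We
derive such a formula for planar black holes of general covariant
theories, in any dimension, with rotation and with several Abelian
charges. If the electric term of the Smarr relation has coefficient
$\alpha$, the magnetic term of the soliton must enter with coefficient
$1-\alpha$. The earlier proposal agrees with this for a single value
of $\alpha$, and we give a counterexample to it. The charged BTZ black
hole is also covered. We then consider Einstein-Maxwell-dilaton
gravity with an arbitrary dilaton coupling, where closed-form
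solutions are not generally available. We prove that charged black
holes exist, and that two constants of the real neutral soliton fix
the relation between their mass, charge and entropy up to an explicit
error of fourth order in the charge. The charged Cardy formula based
on the neutral soliton turns out to be an upper bound on the entropy,
saturated for exactly one coupling.
\end{abstract}

\maketitle

\section{Introduction}

Holographic models of nonrelativistic critical points are built on the
metrics
\begin{equation}
ds^2=r^{-\frac{2\theta}{n}}\Big(-r^{2z}dt^2+\frac{dr^2}{r^2}
+r^2d\vec x^{\,2}\Big),
\label{vac}
\end{equation}
where $n=D-2$, $z$ is the dynamical exponent and $\theta$ measures the
violation of hyperscaling. The Lifshitz spacetime \cite{Kachru} has
$\theta=0$. We set the curvature radius to one and take $\vec x$ on a
torus of volume $V$, one of whose circles has length $2\pi$. The
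entropy of a neutral planar black hole grows as $T^{d/z}$, which
defines the effective spatial dimensionality $d$. In terms of the mass
$\Delta$, it is given by the Cardy-like formula
\cite{GTT,Shag1,BGHneutral,Shag2,Ayon}
\begin{equation}
{\cal S}_C(\Delta)=\frac{2\pi(d+z)}{d}
\Big(\frac{d}{z}\,\Delta_*\Big)^{\frac{z}{d+z}}\Delta^{\frac{d}{d+z}},
\label{neutral}
\end{equation}
where $-\Delta_*$ is the mass of the doubly Wick rotated solution, the
neutral soliton.

Two charged versions of (\ref{neutral}) are in use. The first, due to
Bravo-Gaete, G\'omez and Hassa\"ine \cite{BGH}, concerns
three-dimensional solutions with a Smarr relation
\begin{equation}
\Delta=\frac{d}{d+z}\,T{\cal S}+\alpha\,\Phi_e{\cal Q}_e ,
\label{smarr}
\end{equation}
and reads
\begin{align}
{\cal S}={}&\frac{2\pi(d+z)}{d}\,
\Big|\frac{d}{z}\Delta_0+\alpha\,\Phi_m{\cal Q}_m\Big|^{\frac{z}{d+z}}
\nonumber\\
&\times\big|\Delta-\alpha\,\Phi_e{\cal Q}_e\big|^{\frac{d}{d+z}}.
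\label{old1}
\end{align}
Here $-\Delta_0$, $\Phi_m$ and ${\cal Q}_m$ are the mass, potential
and charge of a magnetic soliton. This formula was tested further in
\cite{BJ}. It was extended to rotating solutions in higher dimensions
in \cite{BSZ}, where the magnetic coefficient is a separate constant
matched to the examples. The second version \cite{BGuH,BCHK} keeps the
neutral soliton. For a static solution with a Maxwell field it reads
\begin{equation}
{\cal S}={\cal S}_C\big(\Delta-\tfrac12\Phi_e{\cal Q}_e\big).
\label{old2}
\end{equation}
The evidence for (\ref{old1}) and (\ref{old2}) consists of explicit
solutions. There is also a small-charge formula in AdS, based on a
conjectured modular property \cite{Shag2}.

In this paper we show that neither (\ref{old1}) nor (\ref{old2}) holds
in general, and we prove what replaces each of them. Our first result
is that, in any dimension and for any covariant Lagrangian of the kind
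described in Sec.~\ref{general},
\begin{align}
{\cal S}={}&\frac{2\pi(d+z)}{d}
\Big[\frac{d}{z}\Big(\Delta_0+\sum_I(1-\alpha_I)\Phi^I_m{\cal Q}^I_m
\Big)\Big]^{\frac{z}{d+z}}\nonumber\\
&\times\Big[\Delta-\sum_I\alpha_I\Phi^I_e{\cal Q}^I_e\Big]^{\frac{d}{d+z}}.
\label{main}
\end{align}
The index $I$ runs over the electric charges and the angular momentum,
and the $\alpha_I$ are their Smarr coefficients. For one nonzero
charge, the first brackets of (\ref{old1}) and (\ref{main}) coincide
only if $\alpha=d/(d+z)$.

Like its predecessors, Eq.~(\ref{main}) involves the potentials, and
its soliton depends on the black hole. Our second result relates
${\cal S}$, $\Delta$ and ${\cal Q}_e$ alone. It concerns the dilatonic
model used in \cite{BGH}, in any dimension. The known Lifshitz
solutions of this model require the Maxwell coupling $e^{\lambda\phi}$
to have a special exponent $\lambda=k$. We leave $\lambda$ free and
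define
\begin{equation}
\Delta_N=\frac{d}{z}\,\Delta_*\Big(\frac{\cal S}{{\cal S}_*}\Big)^{b},
\qquad
\Delta_E=\frac{{\cal Q}_e^2}{2C_*}\Big(\frac{\cal S}{{\cal S}_*}\Big)^{-\eta},
\label{defs}
\end{equation}
with $b=1+z/d$ and ${\cal S}_*=2\pi(d+z)\Delta_*/z$. The exponent
$\eta>0$ is given in (\ref{eta}). The constant $C_*$ is the stiffness
of the neutral soliton: a weak real magnetic flux $2\pi\Phi_m$ raises
its mass by $\frac12C_*\Phi_m^2$. We prove that every static planar
black hole of the model satisfies
\begin{equation}
\Delta_N+\tfrac12\Phi_e{\cal Q}_e\;\le\;\Delta\;\le\;\Delta_N+\Delta_E .
\label{bounds}
\end{equation}
Both relations are equalities if $(\lambda-k){\cal Q}_e=0$, and both
are strict otherwise. Since ${\cal S}={\cal S}_C(\Delta_N)$, the first
one says that (\ref{old2}) is in general an upper bound on the
entropy. Moreover, whenever
$\varepsilon\equiv\eta\Delta_E/(b\Delta_N)<1$, a black hole with the
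given ${\cal S}$ and ${\cal Q}_e$ exists, and any such black hole obeys
\begin{equation}
0\le\frac{\Delta_N+\Delta_E-\Delta}{\Delta_N}
\le\frac{2\zeta(3)}{b}\,(\lambda-k)^2\frac{\varepsilon^2}{1-\varepsilon}.
\label{error}
\end{equation}
For $\lambda=k$, the condition $\varepsilon<1$ is that of
nonextremality.

Section~\ref{general} contains the derivation of (\ref{main}) and its
comparison with (\ref{old1}). The inequalities are proved in
Sec.~\ref{dilaton}. Section~\ref{btz} treats the charged BTZ solution,
to which (\ref{old1}) does not apply.

\section{Charged black holes and their solitons in a general theory}
\label{general}

Let the Lagrangian $D$-form ${\bf L}$ be built covariantly from the
metric, Abelian field strengths $F_{(I)}=dA_{(I)}$, neutral tensor
fields such as scalars or Proca fields, and finitely many of their
derivatives. Chern-Simons terms are excluded.

We consider solutions whose fields, potentials included, depend only
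on $r$ in coordinates $(r,y^a)$, where $y^a=(t,x,x_2,\dots,x_n)$ and
$x\sim x+2\pi$. They have a Killing horizon at $r=r_h$, generated by
$\chi=\partial_t+\Omega\,\partial_x$, with temperature $T>0$. The gauge
invariant fields are smooth on the bifurcation surface ${\cal B}$, and
the components $A_{(I)a}$ are finite there.

We use the following facts from the Noether charge formalism
\cite{Wald}. On shell, $\delta{\bf L}=d{\bf\Theta}$. If $\xi$ leaves
all the fields invariant, its Noether potential satisfies
\begin{align}
d{\bf K}[\xi]&=-\xi\cdot{\bf L},\nonumber\\
{\bf K}[\xi]&={\bf K}_0[\xi]-\sum(\xi\cdot A_{(I)})\,{\bf G}_{(I)} .
\label{wald}
\end{align}
The forms ${\bf K}_0$ and ${\bf G}_{(I)}$ are gauge invariant, and
\begin{equation}
\int_{\cal B}{\bf K}_0[\chi]=T{\cal S},\qquad
\int_{\cal B}{\bf G}_{(I)}={\cal Q}_e^I,
\label{hor}
\end{equation}
where ${\cal S}$ is the Wald entropy. The electric potentials are
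$\Phi_e^I=-\chi\cdot A_{(I)}|_{r_h}$.

Put $\omega=dt\wedge dx\wedge\dots\wedge dx_n$. On a surface of
constant $r$, write
${\bf K}[\partial_c]=K^a{}_c\,\partial_a\cdot\omega$ and
${\bf\Theta}=\Theta\,\omega$. The quasilocal charges \cite{KKY}, which
are those used in \cite{BGH,BSZ}, then have the densities
\begin{equation}
H^a{}_c=K^a{}_c-K^a{}_c\big|_{s=0}-\delta^a_c\int_0^1ds\,\Theta .
\label{H}
\end{equation}
The parameter $s$ interpolates between the vacuum and the solution. The
mass and angular momentum are $\Delta=VH^t{}_t$ and $J=-VH^t{}_x$ at
$r\to\infty$.

We take $K^a{}_c|_{s=0}\propto\delta^a_c$, as is true for all the
vacua below. By Eq.~(\ref{radial}) the traceless part of $K^a{}_c$ is
constant, so this only fixes the zero point of the charges.

\subsection{Mass of the soliton}

Write ${\bf L}=L(r)\,dr\wedge\omega$. Since nothing depends on $y^a$,
the first equation in (\ref{wald}) becomes
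\begin{equation}
\partial_rK^a{}_c=\delta^a_c\,L .
\label{radial}
\end{equation}
We now pass to the corotating coordinate $\hat x=x-\Omega t$, in which
$\chi=\partial_t$ and $VH^t{}_t=\Delta-\Omega J$. By (\ref{radial}),
the difference $K^t{}_t-K^{\hat x}{}_{\hat x}$ is independent of $r$.
It is the scaling charge used to derive Smarr relations in
\cite{BT,LLP,HJPY}.

Let us evaluate it on ${\cal B}$. Up to a sign,
$K^{\hat x}{}_{\hat x}$ is the bounded form ${\bf K}[\partial_x]$
evaluated on the vectors $(\chi,\partial_{x_2},\dots,\partial_{x_n})$.
It vanishes on ${\cal B}$ because $\chi$ does. By (\ref{hor}),
$VK^t{}_t$ tends to $T{\cal S}+\sum\Phi_e^I{\cal Q}_e^I$. The surface
term in (\ref{H}) cancels between two diagonal components. Hence, at
every radius,
\begin{equation}
V\big(H^t{}_t-H^{\hat x}{}_{\hat x}\big)
=T{\cal S}+\sum\Phi_e^I{\cal Q}_e^I .
\label{diff}
\end{equation}

The soliton is obtained by setting $t=i\bar\varphi$ and
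$\hat x=i\bar t$. Its slices of constant $\bar t$ close smoothly at
$r_h$ when $\bar\varphi$ has period $\beta=1/T$. The substitution
preserves $\omega$ and gives
$H^{\bar t}{}_{\bar t}=H^{\hat x}{}_{\hat x}$. From now on we include
$(\Omega,J)$ among the pairs $(\Phi^I_e,{\cal Q}^I_e)$. Then
(\ref{diff}) shows that the mass density of the soliton is
\begin{equation}
H^{\bar t}{}_{\bar t}=\frac1V\Big(\Delta-T{\cal S}
-\sum_I\Phi_e^I{\cal Q}_e^I\Big).
\label{G}
\end{equation}
This is what one expects from the equality of the two Euclidean
actions, an argument given for neutral solutions in \cite{Shag2} (see
also \cite{HM}). The present derivation needs no counterterms and no
explicit solution, and it applies directly to the masses that enter
(\ref{old1}).

Equation (\ref{G}) holds for any additive constants in the $A_{(I)}$,
provided $\Phi_e^I$ is read in the same gauge. If the charge is a
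thermodynamic variable, the constant is a boundary datum, and we set
it to zero at infinity as in \cite{BGH}.

A gauge field that supports the Lifshitz asymptotics is different. Its
charge is held fixed, and its constant is a subleading term which
contributes to $\Theta$. On a smooth soliton, the holonomy around the
circle equals the enclosed flux, so $A_{\bar\varphi}$ vanishes on the
axis. Such a field has $\Phi_e=0$ and drops out of (\ref{G}).

Equation (\ref{G}) determines the entropy without any scaling
symmetry. Suppose that the first law holds, and that $\beta$ and
$\nu^I=\beta\Phi^I_e$ are local coordinates on the family of
solutions. Let ${\cal E}(\beta,\nu)=\beta H^{\bar t}{}_{\bar t}$ be the
soliton mass per unit transverse volume. Then
$V\delta{\cal E}=\Delta\,\delta\beta-\sum{\cal Q}^I_e\,\delta\nu^I$, and
therefore
\begin{equation}
{\cal S}=\mathop{\rm ext}_{\beta,\nu}\Big[\beta\Delta
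-\sum_I\nu^I{\cal Q}^I_e-V{\cal E}(\beta,\nu)\Big].
\label{legendre}
\end{equation}

\subsection{Case of solutions with a Smarr relation}

Suppose now that ${\cal S}>0$ and $d,z>0$, and that the family obeys
(\ref{smarr}) with one term $\alpha_I\Phi^I_e{\cal Q}^I_e$ for each
charge. Suppose also that each solution has rescaled copies along which
${\cal S}\propto T^{d/z}$.

Let a bar denote the copy with $\bar T=1/2\pi$, whose entropy is
$\bar{\cal S}=(2\pi T)^{-d/z}{\cal S}$. Its soliton has a circle of
length $2\pi$. Following \cite{BGH}, we call its mass $-\Delta_0$ and
put $\Phi_m^I=i\bar\Phi^I_e$ and ${\cal Q}^I_m=i\bar{\cal Q}^I_e$.
Eliminating $\bar\Delta$ between (\ref{G}) and the Smarr relation gives
\begin{equation}
\Delta_0+\sum_I(1-\alpha_I)\Phi^I_m{\cal Q}^I_m
=\frac{z}{d+z}\,\frac{\cal S}{2\pi}\,(2\pi T)^{-\frac dz}.
\label{br1}
\end{equation}
For the black hole itself,
\begin{equation}
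\Delta-\sum_I\alpha_I\Phi^I_e{\cal Q}^I_e
=\frac{d}{d+z}\,\frac{\cal S}{2\pi}\,(2\pi T).
\label{br2}
\end{equation}
The temperature cancels in the product of the $z$th power of
(\ref{br1}) and the $d$th power of (\ref{br2}). This proves
(\ref{main}).

The Proca and AdS examples of \cite{BGH}, and the charged examples of
\cite{BJ,BSZ}, all have $\alpha=d/(d+z)$. They cannot distinguish the
magnetic coefficient of (\ref{old1}) from that of (\ref{main}). The
next example does.

\subsection{Case of a Kaluza-Klein gauge field}
\label{kk}

Reduce four-dimensional AdS gravity on a circle, with
$ds_4^2=e^{-\phi}ds^2+e^{\phi}(dX+A)^2$; see \cite{GSSST} for
reductions of this type. The result is
\begin{equation}
{\cal L}=\frac1{2\kappa}\Big(R-\frac12(\partial\phi)^2+6e^{-\phi}
-\frac14e^{2\phi}F^2\Big).
\end{equation}
The planar AdS$_4$ black hole of radius $r_0$, boosted along $X$ with
velocity $v$, becomes a static charged black hole with $z=1$,
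$\theta=-1$ and $d=2$. With ${\cal N}=V/2\kappa$ and
$\tau=v^2/(1-v^2)$, it has
\begin{align}
&\Delta={\cal N}r_0^3(2+3\tau),\qquad
\Phi_e{\cal Q}_e=3{\cal N}r_0^3\,\tau,\nonumber\\
&{\cal S}=4\pi{\cal N}r_0^2\sqrt{1+\tau},\qquad
T=\frac{3r_0}{4\pi\sqrt{1+\tau}},
\label{kkdata}
\end{align}
and $\Phi_e=v$. The Smarr relation holds with $\alpha=1$.

The soliton mass can be found here without using (\ref{G}). The
holographic stress tensor has $T_{xx}=r_0^3/2\kappa$, which is
unaffected by the boost. Therefore
\begin{equation}
\Delta_0={\cal N}\bar r_0^{\,3},\qquad
\Phi_m{\cal Q}_m=-3\tau\Delta_0,
\end{equation}
with $\bar r_0=\frac23\sqrt{1+\tau}$. Formula (\ref{main}) gives
$6\pi{\cal N}\bar r_0r_0^2$, which is the entropy in (\ref{kkdata}).
Formula (\ref{old1}) gives this entropy multiplied by
$|1-3\tau/2|^{1/3}$, a factor that even vanishes at $v^2=2/5$.

\subsection{Case of two Abelian fields and a dilaton}

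The Maxwell-dilaton solutions \cite{TV,AOY} examined in \cite{BGH}
have $\alpha=(d+z-1)/(d+z)$, and yet (\ref{old1}) was found to hold
for them. Their metric function is
$$
f=1-m\Big(\frac{r_h}{r}\Big)^{d+z}+(m-1)\Big(\frac{r_h}{r}\Big)^{2(d+z-1)} .
$$
In units of ${\cal N}r_h^{d+z}$, they have $\Delta=md$,
$\Phi_e{\cal Q}_e=2d(m-1)$ and $T{\cal S}=(d+z)m-2(d+z-1)(m-1)$.
Equation (\ref{G}) then yields
\begin{equation}
\Delta_0={\cal N}\bar r_h^{\,d+z}\big[zm-2(z-1)(m-1)\big].
\label{correct}
\end{equation}

Reference \cite{BGH} has $zm$ in place of the bracket. That is the
value given by (\ref{G}) if the supporting potential is taken
proportional to $r^{d+z}-m\,r_h^{d+z}$, since this field then
contributes $2(z-1)(m-1)$ to $\sum\Phi_e{\cal Q}_e$. For $m\neq1$,
however, such a potential does not vanish on the axis. It is also
(\ref{correct}) that obeys the soliton first law
$\delta\Delta_0=-{\cal Q}_m\delta\Phi_m$. The shift in $\Delta_0$
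exactly compensates the difference between the two magnetic
coefficients, which explains the earlier agreement.

\section{Generalization to an arbitrary dilaton coupling}
\label{dilaton}

Let $z\ge1$ and $d=n-\theta>0$, and consider
\begin{align}
{\cal L}=\frac1{2\kappa}\Big[&R-\frac12(\partial\phi)^2
+(d+z)(d+z-1)e^{\gamma\phi}\nonumber\\
&-\frac14e^{\lambda_1\phi}F_{(1)}^2-\frac14e^{\lambda\phi}F^2\Big].
\label{emd}
\end{align}
The metric (\ref{vac}) is a solution, with $\phi=kd\ln r$, when
\begin{equation}
k^2=\frac2d\Big(z-1-\frac\theta n\Big),\quad
\gamma=\frac{2\theta}{ndk},\quad \lambda_1=-\gamma-\frac2k .
\end{equation}
We take $k>0$. The supporting charge
$q_1=\sqrt{-g}\,e^{\lambda_1\phi}F_{(1)}^{tr}$ is fixed by
$q_1^2=2(z-1)(d+z)$. For $z=1$, the field $F_{(1)}$ is absent and
$\gamma=-k$. In that case $k=0$ is also allowed, and it gives the
dilatonic AdS branes of \cite{GKPT,BBM}.

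The coupling $\lambda$ is free. We set $a=\lambda-k$ and require only
\begin{equation}
\eta\equiv ak+\frac{d+z-2}{d}>0,
\label{eta}
\end{equation}
which is the condition for a finite electric potential.

For a static black hole with planar symmetry, the Raychaudhuri equation
shows that the area of the torus increases outside the horizon. We may
therefore write
\begin{align}
ds^2&=r^{-\frac{2\theta}{n}}\Big[e^{k\psi}\Big(-r^{2z}e^{-2\sigma}f\,dt^2
+\frac{dr^2}{r^2f}\Big)+r^2d\vec x^{\,2}\Big],\nonumber\\
\phi&=kd\ln r+\psi .
\end{align}
Gauss's law gives $\sqrt{-g}\,e^{\lambda\phi}F^{tr}=q$, and
\begin{equation}
{\cal Q}_e={\cal N}q,\qquad {\cal S}=4\pi{\cal N}r_h^d .
\end{equation}
Primes will denote derivatives with respect to $u=\ln(r/r_h)^d$, and we
put $\mu=e^{bu-\sigma}$. The field equations become
\begin{subequations}
\label{eom}
\begin{align}
\sigma'&=-\tfrac12\psi'^2,\label{e1}\\
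(\mu f)'&=b\mu\,(W-E),\label{e2}\\
(\mu f\psi')'&=-b\mu\,(W_\psi+aE),\label{e3}\\
A_t'&=(q/d)\,r^{-d\eta}e^{-a\psi-\sigma},\label{e4}
\end{align}
\end{subequations}
where a subscript on $W$ denotes a derivative, and
\begin{align}
W&=e^{\frac{2(z-1)}{dk}\psi}
\Big[1-\frac{z-1}{d}\big(e^{2\psi/k}-1\big)\Big],\nonumber\\
E&=E_0\,e^{-a\psi},\qquad E_0=\varepsilon\,e^{-(b+\eta)u},\nonumber\\
\varepsilon&=\frac{q^2\,r_h^{-d(b+\eta)}}{2d(d+z)} .
\label{WE}
\end{align}
For $z=1$ we have $W\equiv1$. Equation (\ref{e2}) is the Hamiltonian
constraint, and (\ref{e3}) is the dilaton equation minus $k$ times
(\ref{e2}). We shall need three properties of $W$, all of which follow
directly from (\ref{WE}): $W(0)=1$; $\psi W_\psi\le0$, so that
$W\le1$; and $\ln W$ is concave where $W>0$.

By a black hole we mean a solution that is smooth on $u\ge0$, with
$f(0)=0$, $f'(0)>0$ and $f>0$ for $u>0$. At infinity we require
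$f\to1$, $\sigma\to0$ and
\begin{equation}
\psi,\ \psi'=O(e^{-cu})\quad\text{for some }c>b/2 .
\label{falloff}
\end{equation}
The decaying solutions of the linearized equation (\ref{e3}) are
$O(e^{-bu})$, so (\ref{falloff}) expresses the absence of a source for
the dilaton.

The Hamiltonian surface term, with variations taken at fixed $r$, is
$-{\cal N}d\,r^{d+z}e^{-\sigma}(\delta f+f\psi'\delta\psi)$. Its second
part vanishes at infinity. Together with (\ref{e4}), this gives
\begin{align}
\Delta&=\Delta_N\lim_{u\to\infty}e^{bu}(1-f),\nonumber\\
\tfrac12\Phi_e{\cal Q}_e&=\Delta_N\,b\int_0^\infty\mu E\,du,
\label{charges}
\end{align}
where $\Delta_N={\cal N}d\,r_h^{d+z}$.

This agrees with the definition (\ref{defs}). Indeed, the neutral
solution has $\psi=\sigma=0$ and $f=1-e^{-bu}$. Its soliton closes at
$r_*=[2/(d+z)]^{1/z}$, and (\ref{G}) gives
$\Delta_*={\cal N}z\,r_*^{d+z}$, so that
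${\cal S}/{\cal S}_*=(r_h/r_*)^d$.

A test magnetic field on this soliton has energy
$\frac12\Phi_m{\cal Q}_m$. The Wick rotation of (\ref{e4}) gives
${\cal Q}_m=C_*\Phi_m$ with $C_*={\cal N}\eta d\,r_*^{d\eta}$. Hence
\begin{equation}
\frac{\Delta_E}{\Delta_N}=\frac{b\,\varepsilon}{\eta}
=b\int_0^\infty e^{bu}E_0\,du,
\label{DE}
\end{equation}
and $\varepsilon$ is the parameter that appears in (\ref{error}).

\subsection{Lower bound on the mass}

By (\ref{e1}) and (\ref{e2}),
$$
\big[e^{bu}(1-f)\big]'=e^{bu}\Big[b(1-W)+bE+\tfrac12f\psi'^2\Big]\ge0 .
$$
Thus $e^{bu}(1-f)$ is an anisotropic analogue of the Hawking mass,
whose monotonicity underlies Penrose-type inequalities \cite{Gibbons}.
Related bounds for asymptotically AdS branes can be found in
\cite{XY,LLY,KT}. Integration gives
\begin{equation}
\frac{\Delta}{\Delta_N}-1=\int_0^\infty e^{bu}
\Big[b(1-W)+bE+\tfrac12f\psi'^2\Big]du .
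\label{sum}
\end{equation}
Subtracting the second relation in (\ref{charges}), we find
\begin{align}
&\frac{\Delta-\Delta_N-\frac12\Phi_e{\cal Q}_e}{\Delta_N}
=\int_0^\infty e^{bu}\Big[b(1-W)\nonumber\\
&\qquad\qquad+b(1-e^{-\sigma})E+\tfrac12f\psi'^2\Big]du .
\end{align}
Since $\sigma\ge0$, every term is nonnegative. This proves the first
inequality in (\ref{bounds}). Equality requires $\psi\equiv0$, and
then (\ref{e3}) forces $aq=0$.

Conversely, let $aq=0$. Multiplying (\ref{e3}) by $\psi$ and
integrating gives $\int\mu f\psi'^2=b\int\mu\psi W_\psi\le0$. Hence
$\psi\equiv0$, and both relations in (\ref{bounds}) are equalities.

The lower bound extends to a power $p>1/2$ of the Maxwell invariant.
The electric energy density is then still nonnegative, and it equals
$(2p-1)/2p$ times the product of the field and the displacement. The
same steps give
${\cal S}\le{\cal S}_C\big(\Delta-\frac{2p-1}{2p}\Phi_e{\cal Q}_e\big)$.
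The right-hand side is the static case of the formula of \cite{BCHK}.

\subsection{Upper bound on the mass}
\label{upper}

From now on $aq\ne0$. We put $y=a\psi$, regard $W$ as a function of
$y$, and set $P=\mu fy'$. Equation (\ref{e3}) reads
\begin{equation}
P'=-a^2b\mu\,(W_y+E).
\label{P}
\end{equation}
Where $W>0$, we also define
$$
w=-W_y/W,\qquad \varrho=E/W .
$$
The function $w(y)$ is nondecreasing, and $w(0)=0$.

We first show that
\begin{equation}
W>E\quad\text{wherever }P=0 .
\label{turn}
\end{equation}
Consider
$$
Y=\mu(f'+f\psi'^2)=\mu\big[b(W-E-f)+\tfrac12f\psi'^2\big].
$$
Differentiating the second expression and using (\ref{eom}), one finds
\begin{equation}
Y'=b(b+\eta)\,\mu E .
\label{Y}
\end{equation}
Since $Y(0)>0$, the function $Y$ is positive everywhere. Where $P=0$,
this means $W-E>f\ge0$, which proves (\ref{turn}).

Next we show that $y'\le0$. Suppose instead that $y'>0$ on a maximal
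interval $(u_1,u_2)$, so that $P(u_1)=0$. It suffices to prove that
$W_y+E>0$ on this interval, because (\ref{P}) then makes $P$ negative,
a contradiction.

At points where $y\le0$ the claim is clear, since $W_y\ge0$ there. If
$u_2=\infty$, then $y$ increases to zero and there are no other
points. So let $u_2$ be finite and let $y(u)>0$. We have $P(u_2)=0$ and
$P'(u_2)\le0$. By (\ref{P}) and (\ref{turn}), it follows that $W>0$ and
$w\le\varrho<1$ at $u_2$. Consequently $W>0$ and $w<1$ on all of
$[u,u_2]$, and there
$$
(\ln\varrho)'=-(b+\eta)-(1-w)\,y'<0 .
$$
Thus $\varrho(u)>\varrho(u_2)\ge w(y(u_2))\ge w(y(u))$, which is the
claim.

Hence $y$ decreases from its horizon value $y_h$ to zero. Since
$P(0)=0$ and $P\le0$, we have $P'(0)\le0$. By (\ref{turn}),
$w(y_h)\le\varrho(0)<1$, and so
\begin{equation}
W>0,\quad 0\le w<1\qquad\text{for }0\le y\le y_h .
\label{range}
\end{equation}
The monotonicity of $w$ gives $1/W\le e^{wy}$. By convexity of the
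exponential,
\begin{equation}
1-W\le W(e^{wy}-1)\le-W_y\,(e^y-1).
\label{conv}
\end{equation}

Finally, multiply (\ref{P}) by $e^{\sigma}(e^y-1)$ and integrate by
parts. The boundary terms vanish by $P(0)=0$ and (\ref{falloff}), and
we obtain
\begin{align}
&a^2b\int_0^\infty e^{bu}(W_y+E)(e^y-1)\,du\nonumber\\
&\quad=\int_0^\infty e^{bu}f\big[e^yy'^2+y'\sigma'(e^y-1)\big]du .
\end{align}
The last bracket is at least $y'^2=a^2\psi'^2$, since $y\ge0$ and
$y'\sigma'\ge0$. Using $E(e^y-1)=E_0-E$ and (\ref{conv}), we arrive at
$$
b\int_0^\infty e^{bu}E_0\,du\ge\int_0^\infty e^{bu}
\big[b(1-W)+bE+f\psi'^2\big]du .
$$
Comparison with (\ref{DE}) and (\ref{sum}) gives
\begin{equation}
\Delta_N+\Delta_E-\Delta\ge\frac{\Delta_N}{2}
\int_0^\infty e^{bu}f\psi'^2du>0 ,
\end{equation}
which completes the proof of (\ref{bounds}).

As a by-product, we note that $\Delta_NY(0)=T{\cal S}$ and
$\Delta_NY(\infty)=b\Delta$. Integrating (\ref{Y}) therefore gives the
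Smarr relation, with $\alpha=(b+\eta)/2b$. Equations
(\ref{e1})--(\ref{e3}) do not involve $r_h$ at fixed $\varepsilon$, so
rescaled copies exist. Formula (\ref{main}) thus holds for all these
black holes, with a coefficient $\alpha$ that varies continuously with
$\lambda$.

\subsection{Size of the error}

Let $\varepsilon<1$. Integrating (\ref{e2}) and (\ref{P}) from the
horizon, we get
\begin{equation}
y'=-a^2\,\frac{\int_0^u\mu\,(W_y+E)}{\int_0^u\mu\,(W-E)},\qquad
\frac{\mu'}{\mu}=b+\frac{y'^2}{2a^2}.
\label{volterra}
\end{equation}
By (\ref{range}) we have $We^y\ge1$, and hence
\begin{equation}
\varrho\le E_0\le\varepsilon\,e^{-bu}.
\label{rho}
\end{equation}
Since $W_y\le0$, it follows that
$$
|y'|\le\frac{a^2\varepsilon}{1-\varepsilon}\,
\frac{\int_0^u\mu W\,e^{-b\tilde u}\,d\tilde u}{\int_0^u\mu W\,d\tilde u}.
$$
Here $\mu W$ is $e^{b\tilde u}$ times the nondecreasing function
$e^{-\sigma}W$, while $e^{-b\tilde u}$ decreases. By Chebyshev's
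integral inequality for the measure $e^{b\tilde u}d\tilde u$, the ratio
can only increase if $e^{-\sigma}W$ is replaced by one. Therefore
\begin{equation}
|y'|\le\frac{a^2\varepsilon}{1-\varepsilon}\,\frac{bu}{e^{bu}-1}.
\label{yprime}
\end{equation}

Now drop the first and third terms in (\ref{sum}), and use
$e^{bu}(E_0-E)\le\varepsilon y$. This gives
$$
\frac{\Delta_N+\Delta_E-\Delta}{\Delta_N}
\le b\varepsilon\int_0^\infty y\,du
=b\varepsilon\int_0^\infty u\,|y'|\,du .
$$
Inserting (\ref{yprime}) and
$\int_0^\infty x^2dx/(e^x-1)=2\zeta(3)$ proves (\ref{error}).

The solution of Sec.~\ref{kk} provides an independent check. It has
$k=a=1$, $b=\eta=3/2$ and $\varepsilon=\frac34\tau/\sqrt{1+\tau}$. In
units of $2{\cal N}r_0^3$, the bounds (\ref{bounds}) become
$$
(1+\tau)^{\frac34}+\tfrac34\tau\le1+\tfrac32\tau
\le(1+\tau)^{\frac34}+\tfrac34\tau(1+\tau)^{\frac14}.
$$
The ratio in (\ref{error}) equals $\varepsilon^2/6+O(\varepsilon^3)$,
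so the power of $\varepsilon$ in that estimate is optimal.

\subsection{Existence of the black holes}

It remains to show that a black hole exists for each $\varepsilon<1$.
For $aq=0$ we take $\psi=\sigma=0$ and integrate (\ref{e2}). For
$aq\neq0$ we shoot from the horizon.

Equations (\ref{volterra}) form a closed system, in which the
normalization of $\mu$ is irrelevant; $f$ is then given by
(\ref{e2}). If $W>E$ at $u=0$, the ratio in (\ref{volterra}) is, for
small $u$, Lipschitz in $(y,\ln\mu)$ in the uniform norm. Picard
iteration then gives a unique smooth solution, which depends
continuously on $y_h$.

Let ${\cal I}$ be the interval of values $y_h\ge0$ for which
(\ref{range}) holds. For $y_h\in{\cal I}$, the estimates (\ref{rho})
and (\ref{yprime}) apply as long as $y\ge0$ and $y'\le0$. The solution
can therefore be continued for as long as these two conditions hold.

Let ${\cal I}_-$ be the set of $y_h\in{\cal I}$ for which $y$ becomes
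negative. It is open in ${\cal I}$, and it contains $0$.

For $z>1$, let ${\cal I}_+$ be the open set for which $y'$ becomes
positive. By the argument of Sec.~\ref{upper}, an interval on which
$y'>0$ can neither begin at $y\le0$ nor end while the solution exists.
Hence ${\cal I}_+$ and ${\cal I}_-$ are disjoint. Towards the upper end
of ${\cal I}$, either $w(y_h)\to1$, or ${\cal I}$ is unbounded and
$$
\varrho(0)=\varepsilon\exp\Big[-\int_0^{y_h}(1-w)\,dy\Big]\to0 .
$$
In both cases $w(y_h)>\varrho(0)$ eventually. Then $y'(0)>0$, so
${\cal I}_+$ is not empty.

By connectedness, some $y_h$ lies in neither set. The corresponding
solution is global, and $y$ decreases to a limit $y_\infty\ge0$. If
$y_\infty$ were positive, $w-\varrho$ would tend to a positive
constant. Then $P'=a^2b\mu W(w-\varrho)$ would drive $P$ to positive
values. Thus $y_\infty=0$.

For $z=1$ we have ${\cal I}=[0,\infty)$ and $y'<0$. We now let
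${\cal I}_+$ be the set for which $y$ stays above a positive constant.
The bound (\ref{yprime}) is integrable and independent of $y_h$, so
this set is open and contains all large $y_h$. A value outside both
${\cal I}_+$ and ${\cal I}_-$ again has $y_\infty=0$.

In either case, (\ref{yprime}) gives $\psi,\psi'=O(ue^{-bu})$, which
implies (\ref{falloff}). The function $\sigma$ converges and can be
normalized to vanish at infinity. Equation (\ref{e2}) then gives
$f\to1$, as required.

\section{The case of the charged BTZ black hole}
\label{btz}

For $2\kappa{\cal L}=R+2-\frac14F^2$ in three dimensions, the static
charged solution \cite{BTZ,MTZ} has
\begin{equation}
-g_{tt}=g^{rr}=r^2-m-\frac{q^2}{2}\ln r,\qquad A_t=q\ln r .
\end{equation}
With ${\cal N}=\pi/\kappa$, its thermodynamic quantities are
\begin{align}
&\Delta={\cal N}m,\qquad {\cal Q}_e={\cal N}q,\qquad
\Phi_e=-q\ln r_h,\nonumber\\
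&{\cal S}=4\pi{\cal N}r_h,\qquad
T=\frac{1}{4\pi}\Big(2r_h-\frac{q^2}{2r_h}\Big).
\end{align}
The logarithm rules out a relation of the form (\ref{smarr}), which is
why this solution was left out in \cite{BGH}. Equations (\ref{G}) and
(\ref{legendre}) do not need that relation. They give the entropy as
the Legendre transform of the soliton mass
${\cal E}=-\beta(m-q^2/2)/2\kappa$.

There is also a closed formula. A common rescaling of $r_h$ and $q$
multiplies $T$ and ${\cal S}$ by the same factor, so the copy with
$\bar T=1/2\pi$ has $\bar{\cal S}={\cal S}/2\pi T$ and
$\Delta_0={\cal N}(\bar m-\bar q^{\,2}/2)$. Using
$m=r_h^2-\frac12q^2\ln r_h$, we find
\begin{align*}
\Delta-\frac12\Phi_e{\cal Q}_e-\frac{\kappa{\cal Q}_e^2}{4\pi}
&=\frac12T{\cal S},\\
\Delta_0+\frac12\Phi_m{\cal Q}_m-\frac{\kappa{\cal Q}_m^2}{4\pi}
&=\frac{\cal S}{8\pi^2T}.
\end{align*}
Multiplying these two relations gives
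\begin{align}
{\cal S}={}&4\pi\Big(\Delta_0+\frac12\Phi_m{\cal Q}_m
-\frac{\kappa{\cal Q}_m^2}{4\pi}\Big)^{\frac12}\nonumber\\
&\times\Big(\Delta-\frac12\Phi_e{\cal Q}_e
-\frac{\kappa{\cal Q}_e^2}{4\pi}\Big)^{\frac12}.
\end{align}
This is (\ref{main}) for $d=z=1$ and $\alpha=1/2$, with one extra term
in each bracket due to the logarithm. A different treatment, using the
Brown-Henneaux central charge and a renormalized mass, was given in
\cite{CMS}.

\section{Concluding remarks}

The mass density of the magnetic soliton equals the grand potential
density of the black hole. This identity gives the charged Cardy
formula (\ref{main}) without reference to any explicit solution, and
it fixes the magnetic coefficient. In the form (\ref{legendre}), it
survives when there is no Smarr relation.

For the model (\ref{emd}), the equation $\Delta=\Delta_N+\Delta_E$
plays the role of a microcanonical Cardy formula. Its only inputs,
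besides the scaling exponents, are the mass and the stiffness of the
neutral soliton. These are the analogues of the central charge and the
current algebra level. The equation is exact for $\lambda=k$, and its
error is controlled by (\ref{bounds}) and (\ref{error}) for every other
coupling with $\eta>0$. The coupling $\lambda=k$ is the one for which
the charge does not deform the dilaton, which explains the success of
(\ref{old2}) on the known Lifshitz solutions of this model.

These results are semiclassical, and they do not amount to a counting
of states in a dual field theory. The inequalities have been proved
only for static planar solutions of (\ref{emd}). It would be
interesting to extend them to rotating black holes, and to extend
(\ref{G}) to the Chern-Simons couplings of \cite{BCHK}.

\end{document}
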